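\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title[Bourgain's logarithmic lemma in several parameters]{Bourgain's logarithmic lemma in several parameters and the rectangular variation of martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every set $\Theta$ of $K\ge 2$ separated frequencies in $\R^{d_1}\times\dots\times\R^{d_N}$ obeys the maximal estimate
$$
\Big\|\sup_k\big|\sum_{\theta\in\Theta}(\widehat f\,\one_{\theta+\omega_k})^\vee\big|\Big\|_2\lesssim(\log K)^{\frac{N^2}{2}+N}\|f\|_2 ,
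$$
where $\omega_k$ runs over the centered rectangles with $N$ independent dyadic side lengths not exceeding one. For $N=1$ a bound of this type is Bourgain's logarithmic lemma. For $N=2$ Krause, Mirek and Trojan treated rational frequencies, with a constant depending on their denominators. The main ingredient is an estimate for the mixed increments of an $N$-parameter martingale over arbitrary disjoint boxes. Following a scheme of Benea and Muscalu, we derive it from a vector-valued, one-parameter bound by the square function.
\end{abstract}
\maketitle

\section{Introduction}

Fix a splitting $\R^d=\R^{d_1}\times\dots\times\R^{d_N}$. To each $k=(k_1,\dots,k_N)\in\N_0^N$ correspond a rectangle and a Fourier projection,
$$
\omega_k:=\prod_{j=1}^N(-2^{-k_j-1},2^{-k_j-1})^{d_j},\qquad \Pi_kf:=(\widehat f\,\one_{\omega_k})^\vee .
$$
A finite set $\Theta\subseteq\R^d$ is \emph{separated} if $|\theta-\theta'|_\infty\ge1$ for all distinct $\theta,\theta'\in\Theta$. The cubes $\theta+\omega_0$ are then disjoint, and we define the multi-frequency projections
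$$
T_kf:=\sum_{\theta\in\Theta}(\widehat f\,\one_{\theta+\omega_k})^\vee .
$$
When $N=1$ and $\Theta$ has $K\ge2$ elements, the logarithmic lemma of Bourgain \cite{B} asserts that\footnote{The constants implicit in $\lesssim$ may depend on dimensions, on the number of parameters and on exponents. They never depend on $\Theta$, on the probability space, or on the integers $K$, $L$, $M$, $n$ below.}
\begin{equation}\label{bourgain}
\big\|\sup_k|T_kf|\big\|_2\lesssim(\log K)^2\|f\|_2 .
\end{equation}
The triangle inequality only gives $K^{1/2}$. The gain in \eqref{bourgain} is a central step in the polynomial ergodic theorem of \cite{B}, and later variants of it underlie the bilinear maximal theorem \cite{La} and the return times theorem of \cite{DLTT}. Our aim is to obtain such a gain for every $N$.

The statement requires some notation for mixed increments. Fix a large integer $L$ and put $\Lambda_m:=\{0,\dots,L\}^m$. An \emph{interval} is a set $(a,b]=\{a+1,\dots,b\}$ with $-1\le a<b\le L$, and a \emph{box} is a product of $m$ intervals. A \emph{family} $F=(F_k)_{k\in\Lambda_m}$ consists of numbers, or of vectors in a Euclidean space. We set $F_k=0$ if some $k_j=-1$. The increment of $F$ over the box $R=\prod_j(a_j,b_j]$ is
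$$
F(R):=\sum_{k\in\prod_j\{a_j,b_j\}}(-1)^{\#\{j\,:\,k_j=a_j\}}F_k .
$$
It is additive in $R$, and we put $F(\emptyset)=0$. For $m=0$ there is one box, and a family is a single vector. Define
$$
V^r(F):=\max\Big(\sum_i|F(R_i)|^r\Big)^{1/r},\qquad W_M(F):=\max\Big(\sum_{i}|F(R_i)|^2\Big)^{1/2},
$$
where the first maximum is over all collections of pairwise disjoint boxes, and the second over those with at most $M$ members. Both quantities dominate $\max_k|F_k|$. We call $V^r$ the \emph{rectangular variation}; up to boundary terms it is the controlled variation of Friz and Victoir \cite{FV}. Finally, with $\lambda(x):=1+\log_2x$ and $\alpha\ge0$, consider the norm
$$
[F]_\alpha:=\sup_{M\ge1}\lambda(M)^{-\alpha}\,W_M(F).
$$
In a disjoint collection, the $M$-th largest increment is at most $M^{-1/2}W_M(F)$. Hence, for $r>2$,
\begin{equation}\label{VW}
V^r(F)\le\sum_{i\ge0}2^{-i(\frac12-\frac1r)}W_{2^i}(F)\lesssim[F]_\alpha .
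\end{equation}
We write $Tf$ and $\Pi f$ for the families $(T_kf)_{k\in\Lambda_N}$ and $(\Pi_kf)_{k\in\Lambda_N}$. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$ and let $\Theta\subseteq\R^d$ be a separated set with $K\ge2$ elements. For every $f\in L^2(\R^d)$,
\begin{equation}\label{mainest}
\big\|\sup_{k\in\N_0^N}|T_kf|\big\|_2\lesssim(\log K)^{\frac{N^2}2+N}\|f\|_2 .
\end{equation}
For every $r>2$ the same bound holds for $\|V^r(Tf)\|_2$, uniformly in $L$.
\end{theorem}

A logarithmic loss is unavoidable even for $N=1$, see \cite{BKO}. We do not claim that our exponent is optimal.

Bourgain deduced \eqref{bourgain} from L\'epingle's variational inequality for martingales \cite{Le}. The martingale estimate that we need is the next one. Consider $N$ filtrations $(\F^j_t)_{t=0}^L$, $1\le j\le N$, on a probability space, and assume that their conditional expectations $\E^j_t$ commute with each other. Let
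$$
\mathcal Ef:=(\E^1_{k_1}\cdots\E^N_{k_N}f)_{k\in\Lambda_N}.
$$

\begin{theorem}\label{mart}
For $1<p<\infty$ and every finite sequence $(f_\nu)_\nu$ in $L^p$,
\begin{equation}\label{martest}
\Big\|\big(\sum_\nu[\mathcal Ef_\nu]_{N^2/2}^2\big)^{1/2}\Big\|_p\lesssim\Big\|\big(\sum_\nu|f_\nu|^2\big)^{1/2}\Big\|_p .
\end{equation}
In particular, $\|V^r(\mathcal Ef)\|_p\lesssim\|f\|_p$ for every $r>2$.
\end{theorem}

The boxes here may depend on the sample point in any way, and no order relation between them is assumed. Observation \ref{chains} explains why we need this generality.

The plan of the proof of Theorem \ref{mart} comes from the work of Benea and Muscalu \cite{BM} on the inequality $\|f\|_{L^P(L^Q)}\lesssim\|Sf\|_{L^P(L^Q)}$. They remove the parameters one at a time, by means of a one-parameter bound by the square function in which the other parameters have become part of the target space. That bound comes from a localized estimate, a stopping time and a John--Nirenberg argument. We take the same steps. Our target space, however, is normed by $[\,\cdot\,]_\alpha$ and is not a lattice, so the localized estimate needs a new proof. We approximate boxes from inside, on a grid that is refined as time passes. What a box gains from these refinements can be charged to the terminal value of the martingale, and the induction hypothesis controls that value too.

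The closest earlier result is due to Krause, Mirek and Trojan \cite{KMT}, who proved a two-parameter version of \eqref{bourgain} for rational frequencies. Their constant grows very slowly with the common denominators. It is better than ours when these are small, but it is not bounded in terms of $K$. To our knowledge, the case of arbitrary frequencies has remained open for all $N\ge2$. For $N=1$, variational forms of \eqref{bourgain} go back to Nazarov, Oberlin and Thiele \cite{NOT}. In several parameters, quantitative convergence has mostly been studied through oscillation inequalities, in which a sequence of times is fixed in advance \cite{JRW}, \cite{MSW}, \cite{BMSW}. The difficulties with multi-parameter variations, even for martingales, are discussed in the introduction of \cite{KLMP}.

In Section \ref{sec:red} we reduce Theorem \ref{main} to an estimate with a single frequency, and in Section \ref{sec:model} we reduce that estimate to Theorem \ref{mart}. Section \ref{sec:proof}, which is the main part of the article, contains the proof of Theorem \ref{mart}. In Section \ref{sec:sep} we show that with two parameters the separation hypothesis cannot be dropped.

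\section{Reduction to the single frequency case}\label{sec:red}

We first explain how Theorem \ref{main} follows from the next statement.

\begin{theorem}\label{single}
For every $f\in L^2(\R^d)$ one has $\big\|[\Pi f]_{N^2/2}\big\|_2\lesssim\|f\|_2$.
\end{theorem}

The deduction combines Bourgain's averaging over small translations \cite{B} with a multi-parameter Rademacher--Menshov argument, as in \cite{KMT}. The following notions will be used here and again in Section \ref{sec:proof}.

A \emph{grid} $\pi$ on $\Lambda_m$ is an $m$-tuple of partitions of $\{0,\dots,L\}$ into intervals. It has \emph{size at most $n$} if each partition has at most $n$ members. A \emph{$\pi$-box} is a box whose $j$-th side is a union of members of the $j$-th partition, for all $j$. Given a box $R=\prod_jI_j$, let $I_j^\pi$ be the union of the members of the $j$-th partition that lie in $I_j$, and let $R^\pi:=\prod_jI_j^\pi$. This set is empty or a $\pi$-box. It is contained in $R$, and it grows when $\pi$ is refined.

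Suppose that $\pi$ has size at most $n$, and number the members of each partition $0,1,2,\dots$ from left to right. For $0\le s\le\log_2n$, group together those whose numbers lie in the same interval $[2^si,2^s(i+1))$. A product of $m$ such groups, of levels $s_1,\dots,s_m$, is a \emph{block} of \emph{shape} $(s_1,\dots,s_m)$. There are at most $\lambda(n)^m$ shapes, and two blocks of the same shape are equal or disjoint. Splitting each side into maximal dyadic groups, we see that
\begin{equation}\label{blocks}
\text{each $\pi$-box is a disjoint union of blocks, at most $2^m$ of each shape.}
\end{equation}

\begin{proposition}\label{net}
Let $F$ be a family on $\Lambda_m$ with $[F]_\alpha\le1$, and let $0<\delta\le1$. There is a grid of size $\lesssim\delta^{-3}$, depending measurably on $F$, such that this grid and each of its refinements $\pi$ satisfy
$$
|F(R)-F(R^\pi)|\le2m\delta\qquad\text{for all boxes }R .
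$$
The implicit constant depends only on $\alpha$.
\end{proposition}

We postpone the proof to the end of the section. Write $e(y):=e^{2\pi iy}$. If $\chi$ is a Schwartz function with $|\chi|\ge1$ on $[0,1]^d$ and $\widehat\chi$ supported in $\omega_0$, then the functions $e(\theta\cdot u)\chi(u)$, $\theta\in\Theta$, are orthogonal. Consequently
\begin{equation}\label{bessel}
\int_{[0,1]^d}\big|\sum_{\theta\in\Theta}c_\theta\,e(\theta\cdot u)\big|^2du\lesssim\sum_{\theta\in\Theta}|c_\theta|^2 .
\end{equation}

\begin{lemma}\label{RM}
Let $F^\theta$, $\theta\in\Theta$, be complex families on $\Lambda_N$. For all $M\ge1$,
$$
\Big\|W_M\big(\sum_\theta e(\theta\cdot u)F^\theta\big)\Big\|_{L^2_u([0,1]^d)}\lesssim\lambda(KM)^{\alpha+N}\big(\sum_\theta[F^\theta]_\alpha^2\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Assume that the last sum equals $1$. The $\C^K$-valued family $F=(F^\theta)_\theta$ then has $[F]_\alpha\le1$. Proposition \ref{net} with $\delta=(KM)^{-1/2}$ provides a grid $\pi$ of size at most $n\lesssim(KM)^{3/2}$. Put $\Phi^u:=\sum_\theta e(\theta\cdot u)F^\theta$. By Cauchy--Schwarz,
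$$
|\Phi^u(R)-\Phi^u(R^\pi)|\le2N\delta K^{1/2}=2NM^{-1/2}.
$$
Given at most $M$ disjoint boxes $R_i$, decompose each $R_i^\pi$ by \eqref{blocks}. No block occurs twice, and therefore
$$
W_M(\Phi^u)\le2N+2^{N/2}\sum_{\text{shapes }s}\Big(\sum_{B\text{ of shape }s}|\Phi^u(B)|^2\Big)^{1/2}.
$$
By \eqref{bessel}, the term belonging to one shape has $L^2_u$ norm $\lesssim W_{n^N}(F)\le\lambda(n^N)^\alpha$. There are at most $\lambda(n)^N$ shapes, and the lemma follows.
\end{proof}

\begin{observation}\label{chains}
Information about the variation along increasing sequences of indices could not replace $[\,\cdot\,]_\alpha$ in Lemma \ref{RM}. Let $N=2$, and let $F_k\in\C^K$ be an arbitrary unit vector if $k_1+k_2=L$, and zero otherwise. Along an increasing sequence $F$ has at most two nonzero increments. Yet for large $L$ its values may form a fine net in the unit sphere, and then $\max_k|\Phi^u_k|\ge K^{1/2}/2$ for all $u$.
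\end{observation}

We can now deduce Theorem \ref{main}. Define $f_\theta$ by $\widehat{f_\theta}(\xi):=\widehat f(\xi+\theta)\one_{\omega_0}(\xi)$. Then
$$
T_kf(x)=\sum_\theta e(\theta\cdot x)\Pi_kf_\theta(x),\qquad\sum_\theta\|\partial^\gamma f_\theta\|_2^2\le4^{2|\gamma|}\|f\|_2^2
$$
for all multi-indices $\gamma$. The functions $\Pi_kf_\theta$ are entire, so Taylor's formula gives
$$
Tf(x+u)=\sum_{\gamma\in\N_0^d}\frac{u^\gamma}{\gamma!}\sum_\theta e(\theta\cdot u)\,e(\theta\cdot x)\,\Pi(\partial^\gamma f_\theta)(x).
$$
Apply $W_M$ and take the $L^2$ norm over $(x,u)\in\R^d\times[0,1]^d$. On the left we get $\|W_M(Tf)\|_2$. On the right we use Lemma \ref{RM} for fixed $x$ and $\gamma$, with $\alpha=N^2/2$, and then Theorem \ref{single}. The result is
$$
\|W_M(Tf)\|_2\lesssim\lambda(KM)^{\frac{N^2}2+N}\sum_\gamma\frac{4^{|\gamma|}}{\gamma!}\|f\|_2\lesssim\lambda(KM)^{\frac{N^2}2+N}\|f\|_2 .
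$$
Taking $M=1$ and letting $L\to\infty$ proves \eqref{mainest}. Since $\lambda(KM)\le\lambda(K)\lambda(M)$, the bound for $V^r$ follows from \eqref{VW}.

\subsection{Proof of Proposition \ref{net}}
Fix a coordinate $j$. Call an interval \emph{heavy} if it contains the $j$-th side of some box $R$ with $|F(R)|>\delta$. If there are $n$ disjoint heavy intervals, then $n^{1/2}\delta\le\lambda(n)^\alpha\lesssim n^{1/6}$, so $n\lesssim\delta^{-3}$.

Starting from $\{0,\dots,L\}$, cut off the shortest heavy initial segment, and repeat as long as what remains is heavy. Then separate the last point from each segment that was cut off. This finite procedure gives a partition into $\lesssim\delta^{-3}$ intervals, each of which is a singleton or is not heavy. Every refinement has the same property. Doing this for all $j$ defines the grid.

Let $\pi$ be this grid or a refinement, and let $R=\prod_jI_j$. Each $I_j\setminus I_j^\pi$ splits into at most two intervals that are strictly contained in members of the $j$-th partition. These intervals are not heavy. For any sets $I_j'\subseteq I_j$ we have
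\begin{equation}\label{diff}
\prod_jI_j\setminus\prod_jI_j'=\bigsqcup_{j=1}^mI_1'\times\dots\times I_{j-1}'\times(I_j\setminus I_j')\times I_{j+1}\times\dots\times I_m .
\end{equation}
Thus $R\setminus R^\pi$ is a disjoint union of at most $2m$ boxes, and the increment of $F$ over each of them has modulus at most $\delta$. \qed

\section{The martingale model}\label{sec:model}

In this section we show that Theorem \ref{mart} implies Theorem \ref{single}. We need two elementary properties of $W_M$.

First, write a box as $(a,b]\times R'$, so that its increment is $F_{b,\cdot}(R')-F_{a,\cdot}(R')$. Among disjoint boxes, those with a given $b$ have disjoint factors $R'$, and so do those with a given $a$. Hence $W_M(F)^2\le4\sum_{k_1}W_M(F_{k_1,\cdot})^2$. By iteration, for every set $A$ of coordinates,
\begin{equation}\label{slices}
[F]_\alpha^2\le4^{|A|}\sum_{k_A}[F_{k_A,\cdot}]_\alpha^2 ,
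\end{equation}
where $F_{k_A,\cdot}$ is obtained by freezing the indices $k_A=(k_j)_{j\in A}$.

Second, let $\widetilde F$ arise from $F$ by the reflection $k_1\mapsto L-k_1$. Its increment over $(a,b]\times R'$ is $-F((L-b,L-a]\times R')$ if $a\ge0$, and $F((-1,L-b]\times R')$ if $a=-1$. Within each of these two cases, disjoint boxes correspond to disjoint boxes. So
\begin{equation}\label{reflect}
[\widetilde F]_\alpha\le\sqrt2\,[F]_\alpha .
\end{equation}

We have $\Pi_k=\Pi^1_{k_1}\cdots\Pi^N_{k_N}$, where $\Pi^j_t$ acts in the variable $x_j\in\R^{d_j}$. Let $E^j_t$ average in $x_j$ over the dyadic cubes of side $2^t$, and put $D^j_t:=\Pi^j_t-E^j_t$. The following comparison is of a well known type, see Jones, Seeger and Wright \cite{JSW}. A short proof is included below.

\begin{proposition}\label{compare}
For each $j$ one has $\sum_{t\ge0}\|D^j_tf\|_2^2\lesssim\|f\|_2^2$.
\end{proposition}

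Operators acting in different variables commute, so
$$
\Pi_kf=\sum_{A\subseteq\{1,\dots,N\}}\Big(\prod_{j\notin A}E^j_{k_j}\Big)f_{k_A},\qquad f_{k_A}:=\Big(\prod_{j\in A}D^j_{k_j}\Big)f .
$$
Apply \eqref{slices} with $\alpha=N^2/2$ to the term belonging to $A$. On a dyadic cube of side $2^L$ in $\R^d$, the operators $(E^j_{L-t})_{t=0}^L$ are the conditional expectations of commuting filtrations. We may therefore use \eqref{reflect} and Theorem \ref{mart}, with $p=2$ and $N-|A|$ parameters, on each such cube. (The case of zero parameters is trivial, and $[\,\cdot\,]_\alpha$ decreases as $\alpha$ increases.) Summing over the cubes gives
$$
\big\|[\Pi f]_{N^2/2}\big\|_2^2\lesssim\sum_A\sum_{k_A}\|f_{k_A}\|_2^2 .
$$
Repeated use of Proposition \ref{compare} bounds the right side by a multiple of $\|f\|_2^2$, which is Theorem \ref{single}.

\subsection{Proof of Proposition \ref{compare}}
By Fubini we may work on $\R^{d_j}$ and drop the index $j$. Write $f=\sum_{i\in\Z}f_i$, where $\widehat{f_i}$ is the restriction of $\widehat f$ to $\{2^{-i-2}\le|\xi|_\infty<2^{-i-1}\}$.

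If $i\ge t$, then $\Pi_tf_i=f_i$, and the Poincar\'e inequality yields $\|D_tf_i\|_2\lesssim2^{t-i}\|f_i\|_2$.

If $i<t$, then $\Pi_tf_i=0$. We have $f_i=\operatorname{div}h$ for $h=\nabla\Delta^{-1}f_i$, with $\|h\|_2\lesssim2^i\|f_i\|_2$ and $\|\nabla h\|_2\lesssim\|f_i\|_2$. The divergence theorem and the trace inequality on the dyadic cubes $Q$ of side $2^t$ give
$$
\|E_tf_i\|_2^2\lesssim2^{-t}\sum_Q\int_{\partial Q}|h|^2\lesssim2^{-t}\int\big(2^{-t}|h|^2+|h||\nabla h|\big)\lesssim2^{i-t}\|f_i\|_2^2 .
$$
Thus $\|D_tf\|_2\lesssim\sum_i2^{-|i-t|/2}\|f_i\|_2$, and Young's inequality finishes the proof. \qed

\section{Proof of Theorem \ref{mart}}\label{sec:proof}

We may assume that all functions are real. Consider a single filtration $(\F_t)_{t=0}^L$, with conditional expectations $\E_t$ and maximal function $w^*:=\max_t\E_t|w|$. Let $G=(G_t)_{t=0}^L$ be a martingale whose values are real families on $\Lambda_m$, where $m\ge0$. Its differences are $g_t:=G_t-G_{t-1}$, with $G_{-1}=0$. We also regard $G$ as a random family on $\Lambda_{m+1}$, so that
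$$
G(R\times(s,t])=G_t(R)-G_s(R).
$$
Fix $\alpha\ge0$ and put
$$
\beta:=\alpha+m+\tfrac12 .
$$
Throughout the section, $[\,\cdot\,]_\alpha$ is applied to families on $\Lambda_m$ and $[\,\cdot\,]_\beta$ to families on $\Lambda_{m+1}$. Everything will follow from the next one-parameter inequality.

\begin{theorem}\label{onepar}
For $1<p<\infty$ and every finite sequence of such martingales $G^{(\nu)}$,
$$
\Big\|\big(\sum_\nu[G^{(\nu)}]_\beta^2\big)^{1/2}\Big\|_p\lesssim
\Big\|\big(\sum_\nu[G^{(\nu)}_L]_\alpha^2\big)^{1/2}\Big\|_p+
\Big\|\big(\sum_\nu\sum_{t=0}^L[g^{(\nu)}_t]_\alpha^2\big)^{1/2}\Big\|_p .
$$
\end{theorem}

We will use two classical facts, valid for every filtration and $1<p<\infty$. They are the $\ell^2$-valued Doob inequality \cite[Theorem 3.2.7]{HNVW} and Burkholder's square function inequality in Hilbert space \cite{Bu}. With $\Delta_t:=\E_t-\E_{t-1}$ and $\E_{-1}:=0$, they read
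\begin{align}
\Big\|\big(\sum_\nu(f_\nu^*)^2\big)^{1/2}\Big\|_p&\lesssim\Big\|\big(\sum_\nu|f_\nu|^2\big)^{1/2}\Big\|_p,\label{doob}\\
\Big\|\big(\sum_{\nu,t}|\Delta_tf_\nu|^2\big)^{1/2}\Big\|_p&\lesssim\Big\|\big(\sum_\nu|f_\nu|^2\big)^{1/2}\Big\|_p.\label{burk}
\end{align}

Let $\mathcal P(N)$ stand for the assertion \eqref{martest} with $N$ filtrations. For $N=0$ its two sides coincide.

\subsection{Proof that $\mathcal P(N-1)$ implies $\mathcal P(N)$}
We assume Theorem \ref{onepar} for the moment. Let $\mathcal E'$ be formed with the first $N-1$ filtrations, and take $\F_t=\F^N_t$. By commutation,
$$
G^{(\nu)}_t:=\mathcal E'(\E_tf_\nu)=\E_t(\mathcal E'f_\nu)
$$
is a martingale, and its differences are $\mathcal E'(\Delta_tf_\nu)$. As a family on $\Lambda_N$ it equals $\mathcal Ef_\nu$. Choose $m=N-1$ and $\alpha=(N-1)^2/2$, so that $\beta=N^2/2$. Apply Theorem \ref{onepar}, and then $\mathcal P(N-1)$ to each of the sequences $(\E_Lf_\nu)_\nu$ and $(\Delta_tf_\nu)_{\nu,t}$. This bounds the left side of \eqref{martest} by a multiple of
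$$
\Big\|\big(\sum_\nu|\E_Lf_\nu|^2\big)^{1/2}\Big\|_p+\Big\|\big(\sum_{\nu,t}|\Delta_tf_\nu|^2\big)^{1/2}\Big\|_p .
$$
Now \eqref{doob} and \eqref{burk} give $\mathcal P(N)$. The last claim of Theorem \ref{mart} follows from \eqref{VW}.

It remains to prove Theorem \ref{onepar}.

\subsection{The localized estimate}
Define
$$
H(G):=\max_t[G_t]_\alpha+\Big(\sum_t[g_t]_\alpha^2\Big)^{1/2}.
$$

\begin{lemma}\label{local}
If $G_0=0$ and $G$ vanishes outside an event $\Omega'$, then
$$
\E\,[G]_\beta\lesssim\|H(G)\|_\infty\,\PP(\Omega').
$$
\end{lemma}

The probabilistic input is a known self-normalized inequality. The exponential supermartingale in its proof is of the kind used by Bercu and Touati \cite{BT}, and the Gaussian averaging is taken from de la Pe\~na, Klass and Lai \cite{PKL}.

\begin{lemma}\label{selfnorm}
Let $(x_t)_{t=1}^L$ be bounded real martingale differences. Put $X=\sum_tx_t$ and $v=\sum_t(x_t^2+\E_{t-1}x_t^2)$. For every $\delta>0$,
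\begin{equation}\label{mix}
\E\,\frac{\delta}{\sqrt{\delta^2+v}}\exp\Big(\frac{X^2}{4(\delta^2+v)}\Big)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
For real $y$ one has $e^{y-y^2}\le1+y+y^2$, because $\log(1+y+y^2)-y+y^2$ has derivative $y(3+y+2y^2)/(1+y+y^2)$. Hence, for $\eta\in\R$,
$$
\E_{t-1}\exp(\eta x_t-\eta^2x_t^2)\le1+\eta^2\E_{t-1}x_t^2\le\exp(\eta^2\E_{t-1}x_t^2).
$$
It follows that $\E\exp(\eta X-\eta^2v)\le1$. Integrate this against the probability measure $\pi^{-1/2}\delta e^{-\delta^2\eta^2}d\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
We may assume $\PP(\Omega')>0$. For $t\ge1$ and $A\in\F_{t-1}$ we have $\E(g_t\one_A\one_{\Omega'})=\E(g_t\one_A)=0$. So $G$ is also a martingale for the measure $\PP(\,\cdot\mid\Omega')$. By this remark and homogeneity, it suffices to show that $H(G)\le1$ implies $\E[G]_\beta\lesssim1$. Put
$$
\Sigma:=1+\sum_{t=1}^L\E_{t-1}[g_t]_\alpha^2,\qquad\text{so that }\ \E\Sigma\le2 .
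$$

\emph{Step 1: sampling times and grids.} Fix an integer $M\ge1$. Let $\sigma_0=0$, and let $\sigma_a$ be the first $t>\sigma_{a-1}$ such that
$$
W_1(G_t-G_{\sigma_{a-1}})>1/M .
$$
If there is no such $t$, set $\sigma_a=L$. These are stopping times. Denote by $\kappa$ the number of $a\ge1$ for which such a $t$ exists.

Fix also an integer $n\ge M$. Apply Proposition \ref{net} with $\delta=1/n$ to $G_{\sigma_0},\dots,G_{\sigma_a}$, and let $\pi_a$ be the common refinement of the resulting grids, for $0\le a\le n$. Then $\pi_a$ is $\F_{\sigma_a}$-measurable, has size $\lesssim n^4$, and becomes finer as $a$ increases. Writing $R^a:=R^{\pi_a}$, we have
\begin{equation}\label{round}
R^0\subseteq R^1\subseteq\dots\subseteq R,\qquad|G_{\sigma_a}(R)-G_{\sigma_a}(R^a)|\le2m/n
\end{equation}
for every box $R\subseteq\Lambda_m$.

\emph{Step 2: boxes announced in advance.} Call $Q=R\times(\sigma_a,\tau]$ \emph{announced}, for the pair $(M,n)$, if $0\le a\le n$, if $R$ is a $\pi_a$-box or empty, and if $\tau$ is one of $\sigma_{a+1},\dots,\sigma_n,L$. Such a random set is described by a deterministic \emph{label}. The label records $M$, $n$, $a$, the choice of $\tau$, and for each side of $R$ the numbers of the first and last members of the partition that it contains. At sample points where these numbers describe no box we take $R=\emptyset$. For given $n$ there are $\lesssim n^{8m+3}$ labels, counting all $M\le n$.

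Fix a label. For each deterministic box $R_0$, the event $\{\sigma_a<t\le\tau,\ R=R_0\}$ belongs to $\F_{t-1}$. Therefore $x_t:=\one_{\{\sigma_a<t\le\tau\}}\,g_t(R)$ are martingale differences, with sum $G(Q)$. The quantity $v$ of Lemma \ref{selfnorm} equals
$$
v(Q):=\sum_{\sigma_a<t\le\tau}v_t(R),\qquad\text{where }\ v_t(R_0):=g_t(R_0)^2+\E_{t-1}\,g_t(R_0)^2 .
$$
In particular $v(Q)\le\Sigma$. Let $U_n$ be the sum, over all labels with the given $n$, of the random variables in \eqref{mix} with $\delta=1/n$. Then
$$
U:=1+\sum_{n\ge1}n^{-8m-5}U_n
$$
satisfies $\E U\lesssim1$. For all $M\le n$ and all announced $Q$ simultaneously,
$$
\exp\Big(\frac{G(Q)^2}{4(n^{-2}+v(Q))}\Big)\le n^{8m+6}\,U\sqrt{2\Sigma},
$$
and hence
\begin{equation}\label{oneQ}
G(Q)^2\lesssim\lambda(n)\,\lambda(\Sigma U)\,\big(n^{-2}+v(Q)\big).
\end{equation}

If $R_i$ are at most $J$ disjoint deterministic boxes, then
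$$
\sum_iv_t(R_i)\le\lambda(J)^{2\alpha}\big([g_t]_\alpha^2+\E_{t-1}[g_t]_\alpha^2\big).
$$
There are finitely many such collections, so outside one null set this holds for all of them. If the announced sets $Q_i$ are pairwise disjoint, then so are their slices at each time $t$. For $J$ such sets we thus get $\sum_iv(Q_i)\le\lambda(J)^{2\alpha}\Sigma$. Together with \eqref{oneQ}, this shows that any collection of at most $(2m+1)n$ disjoint announced sets obeys
\begin{equation}\label{announced}
\Big(\sum_iG(Q_i)^2\Big)^{1/2}\lesssim\Xi\,\lambda(n)^{\alpha+\frac12},\qquad\Xi:=\big(\Sigma\,\lambda(\Sigma U)\big)^{1/2}\ge1 .
\end{equation}
From now on the sample point is fixed.

\emph{Step 3: stacked boxes.} Consider at most $n$ pairwise disjoint sets $R_i\times(a_i,b_i]$, where the $R_i\subseteq\Lambda_m$ are boxes and $0\le a_i<b_i\le n$. We want to estimate
\begin{equation}\label{target}
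\Big(\sum_i|G_{\sigma_{b_i}}(R_i)-G_{\sigma_{a_i}}(R_i)|^2\Big)^{1/2}.
\end{equation}
Assume first that the collection is \emph{stacked}, meaning that any two of the $R_i$ are equal or disjoint.

The key point is that the sets $R_i^{b_i}\setminus R_i^{a_i}$ are then pairwise disjoint. This is clear when $R_i\cap R_{i'}=\emptyset$. When $R_i=R_{i'}$ we have, say, $b_i\le a_{i'}$, and so $R_i^{b_i}\subseteq R_{i'}^{a_{i'}}$.

By \eqref{diff}, $R_i^{b_i}\setminus R_i^{a_i}$ is the disjoint union of a collection $\mathcal B_i$ of at most $2m$ boxes, all of which are $\pi_{b_i}$-boxes. Additivity gives
\begin{multline}\label{identity}
G_{\sigma_{b_i}}(R_i^{b_i})-G_{\sigma_{a_i}}(R_i^{a_i})\\
=G\big(R_i^{a_i}\times(\sigma_{a_i},\sigma_{b_i}]\big)-\sum_{B\in\mathcal B_i}G\big(B\times(\sigma_{b_i},L]\big)+\sum_{B\in\mathcal B_i}G_L(B).
\end{multline}
Take the $\ell^2$ norm in $i$. The sets in the first term on the right are announced and pairwise disjoint. The same is true of the sets in the second term. So \eqref{announced} applies to both, after Cauchy--Schwarz over $\mathcal B_i$ for the second. The third term contributes $\lesssim W_{(2m+1)n}(G_L)\lesssim\lambda(n)^\alpha$. By \eqref{round}, the left side of \eqref{identity} differs from the $i$-th increment in \eqref{target} by at most $4m/n$. Thus, for stacked collections, \eqref{target} is $\lesssim\Xi\,\lambda(n)^{\alpha+1/2}$.

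\emph{Step 4: arbitrary boxes.} For a general collection, the endpoints of the sides of the $R_i$ determine a grid of size at most $2n+1$. Split each $R_i$ into blocks of this grid, as in \eqref{blocks}. Sort the pieces into at most $2^m\lambda(2n+1)^m$ classes, so that each class contains blocks of one shape only, and at most one piece of each $R_i$. With the intervals $(a_i,b_i]$ retained, each class is a stacked collection. Let $Z_{M,n}$ be the largest possible value of \eqref{target}. The triangle inequality and Step 3 give
\begin{equation}\label{Z}
Z_{M,n}\lesssim\Xi\,\lambda(n)^\beta\qquad\text{for all }n\ge M\ge1 .
\end{equation}

\emph{Step 5: the number of sampling times.} Suppose that $\kappa\ge n\ge M$. For $1\le a\le n$ pick a box $R_a$ with $|G_{\sigma_a}(R_a)-G_{\sigma_{a-1}}(R_a)|>1/M$. The sets $R_a\times(a-1,a]$ are disjoint, so
$$
n^{1/2}/M\le Z_{M,n}\lesssim\Xi\,n^{1/6}.
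$$
Consequently $\kappa<n$ for $n:=\lceil(CM\Xi)^3\rceil$, if $C$ is a large constant. This $n$ depends on the sample point, which is harmless because \eqref{Z} holds for all $n\ge M$ at once.

For $0\le t\le L$ let $a(t)$ be the largest $a\le\kappa$ with $\sigma_a\le t$, and let $a(-1)=0$. Then $W_1(G_t-G_{\sigma_{a(t)}})\le1/M$ for all $t$. Since $a(\cdot)$ is nondecreasing, disjoint boxes $R_i\times(s_i,t_i]$ give rise to disjoint, possibly empty, sets $R_i\times(a(s_i),a(t_i)]$. It follows that
$$
W_M(G)\le2+Z_{M,n}\lesssim\Xi\,\lambda(M\Xi)^\beta\le\Xi\,\lambda(\Xi)^\beta\,\lambda(M)^\beta .
$$
As $\Xi$ does not depend on $M$, we conclude that
$$
[G]_\beta\lesssim\Xi^{3/2}\lesssim\Sigma^{3/4}(\Sigma U)^{1/8}\le\Sigma+U .
$$
The right side has bounded expectation.
\end{proof}

\subsection{The stopping time}
Next we remove the boundedness assumption and show that every martingale $G$ satisfies
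\begin{equation}\label{L1}
\E\,[G]_\beta\lesssim\E\,H(G).
\end{equation}
Write $G^{\wedge t}$ for $G$ stopped at time $t$. Both $H$ and $[\,\cdot\,]_\beta$ are subadditive, and both are nondecreasing in $t$ when evaluated at $G^{\wedge t}$. For the second this holds because a box meets $\Lambda_m\times\{0,\dots,t\}$ in a box or not at all. Splitting $G$ into single time steps, we also get
\begin{equation}\label{trivial}
[G]_\beta\le\sum_t[g_t]_\alpha,\qquad H(G)\le2\sum_t[g_t]_\alpha .
\end{equation}

We use the decomposition of Davis \cite{D}. Let $\mu_t:=\max_{s\le t}[g_s]_\alpha$, $\mu_{-1}:=0$, and $z_t:=g_t\one_{\{[g_t]_\alpha>2\mu_{t-1}\}}$. Then $[z_t]_\alpha\le2(\mu_t-\mu_{t-1})$. Let $G''$ be the martingale with differences $g_0''=g_0$ and $g_t''=z_t-\E_{t-1}z_t$ for $t\ge1$, and let $G':=G-G''$. For $t\ge1$ we have $g_t'=(g_t-z_t)-\E_{t-1}(g_t-z_t)$. Thus
$$
G_0'=0,\qquad[g_t']_\alpha\le4\mu_{t-1},\qquad\E\sum_t[g_t'']_\alpha\le4\,\E\mu_L\le4\,\E H(G).
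$$
By \eqref{trivial}, the part $G''$ is acceptable. To treat $G'$, put
$$
\Gamma_t:=H\big((G')^{\wedge(t-1)}\big)+8\mu_{t-1},\qquad1\le t\le L .
$$
This sequence is nondecreasing, and $\Gamma_t$ is $\F_{t-1}$-measurable. Moreover $H((G')^{\wedge t})\le\Gamma_t$ and $\E\Gamma_L\lesssim\E H(G)$.

For $j\in\Z$ let $G^{j}$ be the martingale starting at $0$ with differences $g_t'\one_{\{2^j<\Gamma_t\le2^{j+1}\}}$. Then $G'=\sum_jG^j$. At each sample point the times selected by $j$ are consecutive, so $H(G^j)\le2^{j+2}$. Also, $G^j$ vanishes outside $\{\Gamma_L>2^j\}$. Lemma \ref{local} now yields
$$
\E\,[G']_\beta\le\sum_j\E\,[G^j]_\beta\lesssim\sum_j2^j\,\PP(\Gamma_L>2^j)\lesssim\E\Gamma_L ,
$$
and \eqref{L1} is proved.

\subsection{Proof of Theorem \ref{onepar}}
The last step is an argument of John--Nirenberg type, in the form given by Garsia \cite{G}. Put $Y_t:=[G^{\wedge t}]_\beta$ and $Y_{-1}:=0$. Apply \eqref{L1} to the martingales $\one_A(G-G^{\wedge t})$ with $A\in\F_t$. Since $H(G-G^{\wedge t})\le2H(G)$, we obtain $\E_t[G-G^{\wedge t}]_\beta\lesssim\E_tH(G)$. Also $Y_L-Y_{t-1}\le[g_t]_\alpha+[G-G^{\wedge t}]_\beta$. Hence
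$$
\E_t(Y_L-Y_{t-1})\lesssim\E_tH(G),\qquad0\le t\le L .
$$
Let $w\ge0$, $w_t^*:=\max_{s\le t}\E_sw$ and $w^*_{-1}:=0$. The sequence $(Y_t)$ is adapted and nondecreasing, so summation by parts gives
$$
\E\big([G]_\beta\,w\big)\le\E\sum_t(Y_t-Y_{t-1})w_t^*=\E\sum_t(Y_L-Y_{t-1})(w_t^*-w_{t-1}^*)\lesssim\E\big(H(G)\,w^*\big).
$$
Apply this to pairs $G^{(\nu)},w_\nu$ and sum in $\nu$. By duality and \eqref{doob} with the exponent $p'$,
$$
\Big\|\big(\sum_\nu[G^{(\nu)}]_\beta^2\big)^{1/2}\Big\|_p\lesssim\Big\|\big(\sum_\nu H(G^{(\nu)})^2\big)^{1/2}\Big\|_p .
$$
Finally, $[\,\cdot\,]_\alpha$ is a norm, so Jensen's inequality gives $\max_t[G_t]_\alpha\le([G_L]_\alpha)^*$. One more application of \eqref{doob} proves Theorem \ref{onepar}. With it, Theorems \ref{mart}, \ref{single} and \ref{main} are established. \qed

\section{The role of the separation hypothesis}\label{sec:sep}

For a separated set, $T_k$ is the Fourier projection onto $\Theta+\omega_k$. This projection makes sense for any finite $\Theta$, and for $N=1$ Bourgain \cite{B} obtained a logarithmic bound without assuming separation. With two parameters this is no longer possible.

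\begin{proposition}
Let $N=2$ and $d_1=d_2=1$. For arbitrarily large $K$ there are a set $\Theta\subseteq\R^2$ with at most $K$ elements and a nonzero $f\in L^2(\R^2)$ such that
$$
\big\|\sup_k|(\widehat f\,\one_{\Theta+\omega_k})^\vee|\big\|_2\gtrsim K^{1/4}\|f\|_2 .
$$
\end{proposition}

\begin{proof}
Let $J$ be a large even integer and $n=200J$. As $y$ runs over the multiples of $1/(100J)$ in $[0,1)$, and for both signs, list the sets $\{1\le a\le J:\pm\cos(2\pi ay)\ge0\}$ as $A_1,\dots,A_n$. From $|\cos z|+|\cos2z|\ge1/2$ we get $\sum_{a=1}^J|\cos(2\pi ay)|\ge J/8$. So one of the two sets attached to $y$ satisfies $|\sum_{a\in A_i}e(ay)|\ge J/16$. Every real $x_1$ lies within $1/(200J)$ of some $y$ modulo $1$. Therefore
$$
\max_i\big|\sum_{a\in A_i}e(ax_1)\big|\ge\frac J{16}-\frac{\pi J}{100}\ge\frac J{40}.
$$
Define
$$
\Theta:=\{(a+4^{-i-1},\,4^{i-n-1}):1\le i\le n,\ a\in A_i\},\qquad k(i):=(2i,2n-2i).
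$$
This set has at most $K:=200J^2$ elements. The vector $(4^{-i'-1},4^{i'-n-1})$ lies in $\omega_{k(i)}$ if $i'=i$, and outside its closure otherwise. Hence $\Theta+\omega_{k(i)}$ contains a neighborhood of $(a,0)$ if $a\in A_i$, and misses a neighborhood of it for the other $1\le a\le J$.

Take $f(x)=\phi(x)\sum_{a=1}^Je(ax_1)$, where $\widehat\phi$ is supported close enough to the origin. Then $\|f\|_2=J^{1/2}\|\phi\|_2$, while
$$
(\widehat f\,\one_{\Theta+\omega_{k(i)}})^\vee(x)=\phi(x)\sum_{a\in A_i}e(ax_1).
$$
The maximal function is thus at least $J|\phi|/40$, and its norm is $\gtrsim J^{1/2}\|f\|_2$.
\end{proof}

\end{document}
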